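\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{\underline{Aut}}
\DeclareMathOperator{\Isom}{\underline{Isom}}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\Eq}{\underline{Eq}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
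\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gerbe}{Gerbes}
\DeclareMathOperator{\GPP}{GPP}
\DeclareMathOperator{\chara}{char}

\title{Gerbe patching via twisted modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H25, 18G50. Secondary 11E72}
\keywords{gerbes, bands, field patching, twisted sheaves}

\begin{document}

\begin{abstract}
We give a short proof of Haase's patching theorem for gerbes over arithmetic curves. The only patching input is the theorem of Harbater, Hartmann and Krashen for torsors, to which the problem is reduced by linear algebra and \'etale descent. The proof does not depend on the characteristic, and it shows that the hypotheses on the center of the band and on bitorsor factorization can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Many local-global principles for function fields of curves over complete discretely valued fields rest on the patching method of Harbater, Hartmann and Krashen. The method attaches to such a field $F$ a finite system $\F$ of overfields. One then asks whether an object over $F$ is the same thing as a family of objects over these overfields together with gluing data. The answer is yes for vector spaces \cite{HH10} and for torsors under linear algebraic groups \cite{HHK15}.

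Haase took up the question for gerbes. Write $k$ for the residue field of the valuation. His main theorem \cite[Theorem A]{Haa17} states that gerbes with a linear algebraic band $L$ can be patched in two cases. In the first, $\chara(k)=0$. In the second, $\chara(k)=p>0$, the center of $L$ is finite of order prime to $p$, and a factorization property for bitorsors holds over all covers. In both cases the center is smooth, so his theorem is contained in the following result.

\begin{thmx}[cf. Theorem \ref{main} and Corollary \ref{haase}]\label{A}
Let $\F$ be a factorization inverse system over an infinite field $F$ for which vector spaces can be patched. Let $L$ be a band over $F$ whose center is a linear algebraic group. Then patching holds for $L$-gerbes over $\F$.
\end{thmx}

Over arithmetic curves, a short supplement removes the remaining assumption on the center. As in \cite{Haa17}, bands and gerbes are taken in the \'etale topology.

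\begin{thmx}[cf. Theorem \ref{all}]\label{B}
Over an arithmetic curve, patching holds for $L$-gerbes for every linear algebraic band $L$.
\end{thmx}

The idea is as follows. By descent, it is enough to find compatible objects, after a finite separable extension of $F$, in a compatible family of gerbes banded by the center $Z$ of $L$. Being commutative, $Z$ lies in the unit group of a finite-dimensional commutative algebra $R$. A $Z$-gerbe over a field carries locally free $R$-modules on which $Z$ acts by scalars, and such a module is determined by its rank. So if we choose modules of one rank $m$ on all patches, they automatically agree on the overlaps. Their bases form torsors under $\GL_m(R)/Z$. These torsors patch, and any separable point of the patched torsor gives the required objects.

The proof in \cite{Haa17} first develops patching for bitorsors, and then patches cocyclic descriptions of gerbes, of their equivalences and of their $2$-morphisms. The existence of compatible objects, called property D there, is obtained by two separate arguments. For $\chara(k)=0$ it comes from the descent of field extensions from the patches to $F$ \cite{CHHKPS19,HHKPS19}, which fails when $\chara(k)>0$. For $\chara(k)>0$ it comes from the factorization hypothesis and the Mayer--Vietoris sequence of \cite{HHK14}, which is proved using the Bloch--Kato conjecture. None of these ingredients is used here. Nor do we need to know in advance that an $L$-gerbe over $F$ exists, which is a hypothesis of the patching statement for $\HH^2(\,\cdot\,,L)$ in \cite{Haa17}.

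Two later papers are close to this one. Haase, Krashen and Lieblich \cite{HKL20} use Tannaka duality to patch objects of a given algebraic stack with affine stabilizers. This would also give the first step in the proof of Theorem \ref{main}. Linh \cite{Lin25} obtains a Mayer--Vietoris sequence up to $\HH^2$ for smooth groups of multiplicative type, without the global domination condition of \cite{HHK14}, and applies it to the non-abelian $\HH^2$ of reductive groups. Theorem \ref{A} concerns the whole $2$-category of gerbes and allows any smooth affine center, including unipotent ones.

Our tools are classical. The passage from a band to its center is due to Giraud \cite{Gir71}, and is used for cohomology classes in \cite{Haa17}. For $Z=\mathbb{G}_m$ our modules are the usual twisted sheaves, and Lemma \ref{modules} is a standard form of Wedderburn theory (cf. \cite{Lie08}). In that case Proposition \ref{section} amounts to patching Brauer classes by means of central simple algebras, as in \cite[Section 7]{HH10}. The device of patching a torsor and then splitting it appears in the proof of separable factorization in \cite[Section 2.2]{HHK14}.

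Section \ref{sec:patching} collects what we need about vector spaces and torsors. Section \ref{sec:gerbes} proves Theorem \ref{A}. Section \ref{sec:curves} deduces Haase's theorem and Theorem \ref{B}.

\section{Patching}\label{sec:patching}

Sheaves, torsors and stacks refer to the big \'etale site. Linear algebraic groups are understood to be smooth, affine and of finite type.

\subsection{Patching of vector spaces and torsors}

\begin{defn}
A \emph{factorization inverse system} $\F$ over a field $F$ is a finite inverse system of fields $\{F_i\}_{i\in I_v\sqcup I_e}$ with limit $F$, of the following shape. For each $e\in I_e$ there are two distinct indices $i,j\in I_v$ with inclusions $F_i\subset F_e\supset F_j$, and the system has no other maps. We fix an order of $i,j$ for each $e$ and write $S_I$ for the set of triples $(i,j,e)$.
\end{defn}

A \emph{patching problem} for finite-dimensional vector spaces consists of an $F_i$-vector space $V_i$ for each $i\in I_v$ and an isomorphism $V_i|_{F_e}\to V_j|_{F_e}$ for each $(i,j,e)\in S_I$. Morphisms are families of linear maps commuting with these isomorphisms. \emph{Patching holds for vector spaces} if base change is an equivalence from finite-dimensional $F$-vector spaces to patching problems. The same terms are used for torsors.

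\begin{theorem}[{\cite[Theorem 2.3]{HHK15}}]\label{torsors}
If patching holds for vector spaces over $\F$, then it holds for torsors under every linear algebraic group over $F$.
\end{theorem}

For a finite \'etale $F$-algebra $A$, put $A_i=A\otimes_FF_i$ and $\F_A=\{A_i\}$. Data over $A_i$ are the same as data over each of its field factors, so we may replace each $A_i$ by the list of these factors.

\begin{lemma}\label{basechange}
Let $E/F$ be a finite separable field extension. Then $\F_E$ is a factorization inverse system over $E$. If patching holds for vector spaces over $\F$, then it holds over $\F_E$.
\end{lemma}

\begin{proof}
For $(i,j,e)\in S_I$, each factor of $E_e$ lies over exactly one factor of $E_i$ and one of $E_j$. The limit is $E$ because $E\otimes_F-$ is exact. An $E$-vector space is an $F$-vector space $V$ with an $F$-algebra map $E\to\End(V)$. Likewise, a patching problem over $\F_E$ is a patching problem over $\F$ with such a map. An $F$-linear equivalence of categories matches these structures.
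\end{proof}

\subsection{The system attached to an arithmetic curve}\label{setup}

Fix a complete discrete valuation ring $T$, with uniformizer $t$ and residue field $k$, and a normal integral projective $T$-curve $\tilde X$. Write $F$ for its function field and $X$ for its closed fiber. Choose a finite non-empty set $\mathcal P$ of closed points of $X$ that contains every point lying on two irreducible components. Let $\mathcal U$ be the set of components of $X\setminus\mathcal P$. There are three kinds of overfields of $F$.
\begin{itemize}
\item For $P\in\mathcal P$, the field $F_P$ is the fraction field of $\widehat{\cO}_{\tilde X,P}$.
\item For $U\in\mathcal U$, the field $F_U$ is the fraction field of the $t$-adic completion of the ring of elements of $F$ regular along $U$.
\item For a \emph{branch} $b$, that is, a height one prime of some $\widehat{\cO}_{\tilde X,P}$ containing $t$, the field $F_b$ is the completion of $F_P$ at $b$.
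\end{itemize}
A branch $b$ at $P$ lies along a unique $U$, and $F_P\subset F_b\supset F_U$. We take $I_v=\mathcal P\sqcup\mathcal U$ and let $I_e$ be the set of branches.

\begin{theorem}[{\cite[Theorem 6.4]{HH10}, \cite[Section 3]{HHK15}}]\label{curves}
These fields form a factorization inverse system over $F$, and patching holds for vector spaces over it.
\end{theorem}

\section{Gerbes}\label{sec:gerbes}

Throughout this section, $F$ is an infinite field and $\F$ is a factorization inverse system over $F$ for which patching holds for vector spaces. By Lemma \ref{basechange}, whatever we prove for $\F$ also applies to $\F_E$ for every finite separable extension $E/F$.

\subsection{Preliminaries}

We use the language of \cite{Gir71}. A \emph{gerbe} is a stack in groupoids in which objects exist locally and any two objects are locally isomorphic. A \emph{band} $L$ over $F$ is given by a group sheaf $G$ over a finite separable extension, with a descent datum modulo inner automorphisms. It is \emph{linear algebraic} if $G$ is. The center of $G$ descends to an abelian group sheaf $Z(L)$ over $F$. An \emph{$L$-gerbe} is a gerbe with an identification of its band with $L$, and an \emph{$L$-equivalence} is an equivalence respecting these identifications.

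If $Z$ is abelian, a $Z$-gerbe is thus a gerbe $\cH$ with identifications $\Aut(y)=Z_S$ for $y\in\cH(S)$, compatible with pullbacks and isomorphisms. A global object $x$ identifies $\cH$ with the stack $BZ$ of $Z$-torsors, by $y\mapsto\Isom(x,y)$.

We need two basic facts about gerbes. Neither has to do with patching.

\begin{itemize}
\item[(G1)] \emph{The $L$-equivalences between two $L$-gerbes $\G,\G'$ form a $Z(L)$-gerbe $\Eq(\G,\G')$. Its banding is preserved by base change and by composition with $L$-equivalences} \cite[IV.2.3.2]{Gir71}. Indeed, both gerbes are locally $BG$. An $L$-equivalence of $BG$ is locally induced by an inner automorphism, so it is locally isomorphic to the identity functor. The automorphism sheaf of that functor is the center of $G$.

\item[(G2)] \emph{Gerbes satisfy \'etale descent.} Let $E/F$ be finite separable. A descent datum on an $L$-gerbe $\G$ over $E$ consists of an $L$-equivalence $\theta\colon\pr_1^*\G\to\pr_2^*\G$ over $E^{\otimes2}$ and an isomorphism $\gamma\colon\pr_{23}^*\theta\circ\pr_{12}^*\theta\Rightarrow\pr_{13}^*\theta$ over $E^{\otimes3}$, subject to associativity over $E^{\otimes4}$. Base change is a $2$-equivalence from $L$-gerbes over $F$ to $L$-gerbes over $E$ with descent datum. This is the usual gluing of stacks \cite[Section 1]{Bre94}, since being a gerbe is a local condition and bandings form a sheaf.
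\end{itemize}

\begin{defn}
An \emph{$L$-gerbe patching problem} $\G_\bullet=(\G_i,\sigma_e)$ consists of $L$-gerbes $\G_i$ over $F_i$ for $i\in I_v$, and $L$-equivalences $\sigma_e\colon\G_i|_{F_e}\to\G_j|_{F_e}$ for $(i,j,e)\in S_I$.

A $1$-morphism $(\G_i,\sigma_e)\to(\G'_i,\sigma'_e)$ consists of $L$-equivalences $\alpha_i\colon\G_i\to\G_i'$ and isomorphisms $f_e\colon\sigma'_e\circ\alpha_i\Rightarrow\alpha_j\circ\sigma_e$ over $F_e$. A $2$-morphism $(\alpha_i,f_e)\Rightarrow(\alpha'_i,f'_e)$ is a family of isomorphisms $\alpha_i\Rightarrow\alpha_i'$ carrying the $f_e$ to the $f'_e$.
\end{defn}

These form a $2$-category $\GPP(\F,L)$. Each of its $1$-morphisms is an equivalence, since the $\alpha_i$ are. Base change defines a $2$-functor
\[
\beta\colon\Gerbe(F,L)\longrightarrow\GPP(\F,L)
\]
on the $2$-category of $L$-gerbes and $L$-equivalences over $F$. \emph{Patching holds for $L$-gerbes} if $\beta$ is a $2$-equivalence. This means that $\beta$ induces equivalences on the groupoids of morphisms and is essentially surjective.

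\begin{defn}
Let $A$ be a finite \'etale $F$-algebra. A \emph{section over $A$} of a patching problem $\cH_\bullet=(\cH_i,\sigma_e)$ consists of objects $y_i\in\cH_i(A_i)$ and isomorphisms $\sigma_e(y_i)\to y_j$ over $A_e$, for $(i,j,e)\in S_I$. The sections form a groupoid $\cH_\bullet(A)$, whose arrows are compatible families of isomorphisms $y_i\to y_i'$.
\end{defn}

Let $\G$ be an $L$-gerbe over $F$ and let $\G'_\bullet=(\G'_i,\sigma'_e)$ be an $L$-gerbe patching problem. By (G1), the gerbes $\Eq(\G|_{F_i},\G'_i)$, glued by composition with the $\sigma_e'$, form a $Z(L)$-gerbe patching problem $\Eq(\G,\G'_\bullet)$. Comparing the two definitions gives
\begin{equation}\label{hom}
\Hom(\beta(\G),\G'_\bullet)=\Eq(\G,\G'_\bullet)(F),
\end{equation}
and similarly after base change to any $A$.

\subsection{Twisted modules}

Let $Z\subset\GL_n$ be a commutative linear algebraic group over $F$. The linear span of $Z(F^{\sep})$ in $M_n(F^{\sep})$ is a Galois-stable commutative subalgebra. It therefore equals $R\otimes_FF^{\sep}$ for a commutative $F$-subalgebra $R\subset M_n(F)$. Since $Z$ is smooth, its $F^{\sep}$-points are schematically dense, so $Z$ is a closed subgroup of the $F$-group $\GL_1(R)$ of units of $R$.

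For an $F$-scheme $S$, put $R_S=R\otimes_F\cO_S$. The affine $F$-group $\GL_m(R)$ is open in the affine space $M_m(R)$, hence smooth. It contains $Z$ as a central subgroup of scalar matrices, and
\[
Q_m=\GL_m(R)/Z
\]
is a linear algebraic group over $F$. As $Z$ is smooth, $Q_m$ is also the quotient in \'etale sheaves.

\begin{defn}
Let $\cH$ be a $Z$-gerbe over a field $K\supset F$. A \emph{twisted module of rank $m$} on $\cH$ is a morphism of stacks $V$ that assigns to each $y\in\cH(S)$ a locally free $R_S$-module $V(y)$ of rank $m$, in such a way that each automorphism $z\in Z(S)$ of $y$ acts on $V(y)$ as multiplication by $z$.
\end{defn}

\begin{lemma}\label{modules}
Let $\cH$ be a $Z$-gerbe over a field $K\supset F$.
\begin{enumerate}
\item There is $d\geq1$ such that $\cH$ has twisted modules of every rank divisible by $d$.
\item Any two twisted modules on $\cH$ of the same rank are isomorphic.
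\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite separable extension $K'/K$ and an object $x\in\cH(K')$.

(1) Let $d=[K':K]$. Given $y\in\cH(S)$, let $\pi\colon S'=S\times_KK'\to S$ be the projection. Twisting $R_{S'}$ by the $Z$-torsor $\Isom(x_{S'},y_{S'})$ gives a locally free $R_{S'}$-module $N(y)$ of rank one. An automorphism $z$ of $y$ acts on it as multiplication by $z$. Put $V(y)=\pi_*N(y)$. This is functorial in $y$ and commutes with base change. It is locally free of rank $d$, because \'etale locally on $S$ the scheme $S'$ is a disjoint union of $d$ copies of $S$. Now take direct sums.

(2) Let $V,V'$ be twisted modules of the same rank. For $y\in\cH(S)$, consider the vector bundle
\[
W(y)=\sHom_{R_S}(V(y),V'(y))
\]
on $S$. An automorphism of $y$ acts on $V(y)$ and $V'(y)$ by the same scalar, so it acts trivially on $W(y)$. Hence all isomorphisms $y\to y'$ induce the same map $W(y)\to W(y')$. Since any two objects are locally isomorphic, $W(x)$ carries a canonical descent datum. It descends to a finite-dimensional $K$-vector space $W$, with $W\otimes_K\cO_S=W(y)$ naturally in $y$. In particular, each $w\in W$ defines a homomorphism $V\to V'$.

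After enlarging $K'$, we may assume that $V(x)$ and $V'(x)$ are free, and hence isomorphic. Fix $K'$-bases of both. The determinant is then a non-zero polynomial function on $W(x)=W\otimes_KK'$. Since $K$ is infinite, it is non-zero at some $w\in W$. This $w$ is an isomorphism at $x$, and so at every object.
\end{proof}

\begin{proposition}\label{section}
Every $Z$-gerbe patching problem $\cH_\bullet=(\cH_i,\sigma_e)$ has a section over some finite separable extension of $F$.
\end{proposition}

\begin{proof}
As $I_v$ is finite, Lemma \ref{modules}(1) provides twisted modules $V_i$ on the $\cH_i$, all of the same rank $m\ge1$. For $(i,j,e)\in S_I$, the composite $V_j\circ\sigma_e$ is a twisted module on $\cH_i|_{F_e}$, because $\sigma_e$ respects the bandings. By Lemma \ref{modules}(2), there is an isomorphism $\tau_e\colon V_i\to V_j\circ\sigma_e$ over $F_e$.

For an $F_i$-scheme $S$, let $P_i(S)$ be the set of isomorphism classes of pairs $(y,b)$, where $y\in\cH_i(S)$ and $b$ is an $R_S$-basis of $V_i(y)$. Such pairs form a stack. They have no non-trivial automorphisms, since $Z\to\GL_1(R)$ is injective. So $P_i$ is a sheaf, and it has sections locally. The group $\GL_m(R)$ acts on $P_i$ by change of basis. The action is locally transitive because any two objects of $\cH_i$ are locally isomorphic. Moreover, $(y,b)\cong(y,bg)$ if and only if $g$ is a scalar in $Z(S)$. Therefore $P_i$ is a $Q_m$-torsor over $F_i$.

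The equivariant maps
\[
P_i|_{F_e}\longrightarrow P_j|_{F_e},\qquad(y,b)\longmapsto(\sigma_e(y),\tau_e(b))
\]
make the $P_i$ into a $Q_m$-torsor patching problem. By Theorem \ref{torsors}, it comes from a $Q_m$-torsor $P$ over $F$. Choose a point of $P$ over a finite separable extension $E/F$. Its images in the sets $P_i(E_i)$ are represented by pairs $(y_i,b_i)$ with $(\sigma_e(y_i),\tau_e(b_i))\cong(y_j,b_j)$ over $E_e$. Forgetting the bases gives a section of $\cH_\bullet$ over $E$.
\end{proof}

\subsection{Patching gerbes}

\begin{theorem}\label{main}
Let $L$ be a band over $F$ whose center $Z$ is a linear algebraic group. Then $\beta\colon\Gerbe(F,L)\to\GPP(\F,L)$ is a $2$-equivalence.
\end{theorem}

\begin{proof}
\emph{Step 1: morphisms.} Let $\G,\G'$ be $L$-gerbes over $F$, and let $\cH$ be the $Z$-gerbe $\Eq(\G,\G')$. By \eqref{hom}, we must show that the functor
\begin{equation}\label{compare}
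\cH(A)\longrightarrow\beta(\cH)(A)
\end{equation}
is an equivalence for $A=F$. Both sides satisfy \'etale descent in $A$; on the right, one descends over each $F_i$ and $F_e$ separately. Choose a finite separable extension $E/F$ with $\cH(E)\neq\emptyset$. By descent, it suffices to treat the field factors $A$ of $E$, $E^{\otimes2}$ and $E^{\otimes3}$. Over such a field $\cH\simeq BZ$. So \eqref{compare} is the base change functor from $Z$-torsors over $A$ to $Z$-torsor patching problems over $\F_A$, which is an equivalence by Theorem \ref{torsors}.

\emph{Step 2: objects.} Let $\G_\bullet$ be an $L$-gerbe patching problem. Over some finite separable extension $E_0/F$, the band $L$ comes from a group sheaf $G$, so that $BG$ is an $L$-gerbe over $E_0$. Apply Proposition \ref{section} to the $Z$-gerbe patching problem $\Eq(BG,\G_\bullet|_{E_0})$ over $\F_{E_0}$. By \eqref{hom}, we obtain a finite separable extension $E/E_0$ and an equivalence
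\[
\varphi\colon\beta(BG|_E)\longrightarrow\G_\bullet|_E
\]
of patching problems over $\F_E$.

Use $\varphi$ to transport the canonical descent datum of $\G_\bullet|_E$, relative to $E/F$, to $\beta(BG|_E)$. By Step 1, applied to the field factors of $E^{\otimes2}$, $E^{\otimes3}$ and $E^{\otimes4}$, the result comes from a descent datum $(\theta,\gamma)$ on $BG|_E$. Indeed, on groupoids of morphisms $\beta$ is essentially surjective, which gives $\theta$; full, which gives $\gamma$; and faithful, which gives associativity. By (G2), this datum defines an $L$-gerbe $\G$ over $F$. By construction $\varphi$ is compatible with the descent data. By (G2) over the fields $F_i$ and $F_e$, it descends to an equivalence $\beta(\G)\to\G_\bullet$.
\end{proof}

\section{Patching over arithmetic curves}\label{sec:curves}

Now let $F$, $k$ and $\F$ be as in Section \ref{setup}. The field $F$ is infinite, so Section \ref{sec:gerbes} applies by Theorem \ref{curves}.

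\subsection{Haase's theorem}

The following is \cite[Theorem A]{Haa17}, without its hypothesis on bitorsor factorization.

\begin{corollary}\label{haase}
Let $L$ be a linear algebraic band over $F$. Suppose that $\chara(k)=0$, or that $\chara(k)=p>0$ and $Z(L)$ is finite of order prime to $p$. Then patching holds for $L$-gerbes over $\F$.
\end{corollary}

\begin{proof}
The center $Z(L)$ is an affine group scheme of finite type over $F$. If $\chara(F)=0$, it is smooth by Cartier's theorem. Otherwise $\chara(F)=p$, and $Z(L)$ is \'etale because its order is invertible in $F$. Apply Theorem \ref{main}.
\end{proof}

\begin{remark}
One may also let the $1$-morphisms of $\Gerbe(F,L)$, and the $\alpha_i$ in $\GPP(\F,L)$, be arbitrary equivalences; the wording of \cite{Haa17} admits this reading. For linear algebraic $L$, our results remain true in that sense. Essential surjectivity is unaffected, since the objects are the same.

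For morphisms, the descent argument of Step 1 reduces us to $\G=\G'=BG$ with $G$ linear algebraic. Evaluation at the trivial torsor identifies equivalences $BG\to BG$ with pairs $(P,\rho)$, where $P$ is a $G$-torsor and $\rho\colon G\to\Aut(P)$ is an isomorphism of groups. The $2$-morphisms are the isomorphisms of such pairs. Torsors and their isomorphisms patch by Theorem \ref{torsors}. Morphisms between affine $F$-schemes patch uniquely, because $B=\varprojlim(B\otimes_FF_i)$ for every $F$-algebra $B$. Since $G$ and $\Aut(P)$ are affine, this takes care of $\rho$, its inverse, and the identities they must satisfy.
\end{remark}

\subsection{Bands with arbitrary center}

\begin{theorem}\label{all}
Patching holds for $L$-gerbes over $\F$ for every linear algebraic band $L$ over $F$.
\end{theorem}

\begin{proof}
Let $Z=Z(L)$. The proof of Theorem \ref{main} uses only two properties of $Z$ over each $\F_E$: patching for $Z$-torsors, and the conclusion of Proposition \ref{section}. We check that they hold without smoothness.

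By \cite[Lemma C.4.1]{CGP15}, there is a smooth closed subgroup $Z'\subset Z$ with $Z'(K)=Z(K)$ for every separable field extension $K/F$, algebraic or not. For such $K$ we have $Z'(K^{\sep})=Z(K^{\sep})$, so the maps $\HH^n(K,Z')\to\HH^n(K,Z)$ in \'etale cohomology are bijective. For $n=0,1$, this says that extension of the structure group from $Z'$ to $Z$ is an equivalence on torsors over $K$. For $n=0,1,2$, it says that it is a $2$-equivalence on gerbes over $K$.

All fields in $\F_E$ are separable over $F$. Indeed, $F_P/F$ and $F_b/F_P$ arise by completing excellent local rings, whose formal fibers are geometrically regular \cite[7.8.3]{EGA}, and each $F_U$ is contained in some $F_b$. So patching for $Z$-torsors follows from patching for $Z'$-torsors. Likewise, every $Z$-gerbe patching problem is induced by a $Z'$-gerbe patching problem, and a section of the latter maps to a section of the former.
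\end{proof}

\end{document}
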